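# Heisenberg-limited magnetic sensitivity in minimal time with an uncalibrated non-linear coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oversqueezed states of a spin $J=N/2$ give a metrological gain of half the Heisenberg limit, and they tolerate fluctuations of the twisting rate $\chi$ that creates them. We prove that, for large spins, this tolerance need not cost either sensitivity or time. Modulating only the bias field gives a gain $G\ge(1-\varepsilon)N$ for every $\chi$ in an arbitrarily wide interval $[\chi_0,K\chi_0]$, after a time $[\ln N+O(1)]/(N\chi_0)$. Up to the additive constant, no protocol is faster, even if $\chi=\chi_0$ is known exactly. The gain is read out from the magnetic sublevel populations.

---

A spin $J$ is equivalent to $N=2J$ symmetrized spins $\tfrac12$. Its sensitivity to a magnetic rotation is described by the metrological gain $G$, which equals 1 for a coherent state and cannot exceed the Heisenberg limit $N$. Large gains require a non-linear evolution, usually the one-axis twisting $\hbar\chi\hat J_x^2$ [1]. This evolution should be short, to limit decoherence. It should also be insensitive to $\chi$, which depends on quantities such as a laser intensity.

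Using dysprosium atoms, Evrard *et al.* [2] showed that sublevel-resolved detection extracts the gain $G\simeq J+\frac12$ of oversqueezed states. These form on the timescale $\tau=(\sqrt N\chi)^{-1}$. The authors found this gain to be far less affected by fluctuations of $\chi$ than that of the N00N state, and proposed it as a compromise for large systems.

Faster schemes are known. Twist-and-turn dynamics [3–5] reaches a fraction of the Heisenberg limit in a time of order $\ln N/(N\chi)$. A Floquet sequence approaches the full limit at $t\simeq3\ln N/(\alpha N\chi)$, with a drive parameter $\alpha\lesssim1$, according to semiclassical and numerical evidence [6]. Building on Ref. [7], Shou *et al.* [8] proved that GHZ states can be prepared in a time $O(\ln N/N)$ using two separately addressed registers. All these schemes are timed to a known coupling. Adiabatic sweeps [9] need no such timing, but semiclassical analysis gives a residual excitation proportional to the sweep rate times $\ln N$ [10]. Approaching the Heisenberg limit in that way requires an ever larger prefactor of $\ln N$.

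In this Letter, we show that the full Heisenberg limit can be approached at the fastest possible rate without knowledge of $\chi$. Compared with oversqueezed states, the gain doubles and the preparation time drops by a factor of order $\sqrt N/\ln N$. The target accuracy and the uncertainty on $\chi$ affect only an additive constant in the time. We also determine the asymptotically optimal gain at a given time for any distribution of $\chi$.

The spin starts in $|-J\rangle_z$ and evolves under

$$\hat H=\hbar\chi\hat J_x^2-\hbar\Omega(t)\hat J_z ,\qquad \chi_0\le\chi\le K\chi_0 . \tag{1}$$

The coupling is unknown, constant during a shot, and always on. We use the variables $s=N\chi_0t$, $\kappa=\chi/\chi_0\in[1,K]$ and $\omega=\Omega/(N\chi_0)$. The bias field follows three stages.

1. For $0\le s\le L$, with $L=\lceil\ln N\rceil+L_0$, it decreases slightly according to
$$\omega(s)=\frac12-\frac{\eta}{(L+1-s)^2}. \tag{2}$$
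2. It is held at $\omega=\frac12-\eta$ for a duration $w_1$, then at $\omega=2K$ for a duration $w_2$.
3. It decreases linearly from $2K$ to zero at a rate $\nu$, and then stays at zero.

The delays $w_1,w_2$ are drawn independently and uniformly from $[0,W]$. The gain refers to the probabilities averaged over shots, so the delays need not be recorded.

**Theorem 1.** *For every $K\ge1$ and $0<\varepsilon<1$, there are constants $\eta,\nu,W,L_0$, depending only on $K$ and $\varepsilon$, with the following property. For all sufficiently large $N$, the protocol gives $G\ge(1-\varepsilon)N$ for every $\chi\in[\chi_0,K\chi_0]$ and at every time*

$$t\ge\frac{\ln N+C_{K,\varepsilon}}{N\chi_0},\qquad C_{K,\varepsilon}=L_0+1+2W+\frac{2K}{\nu}. \tag{3}$$

*Conversely, with arbitrary control fields and measurements, this gain at the single value $\chi=\chi_0$ requires*

$$t\ge\frac{\ln N-\ln[2/(1-\varepsilon)]}{N\chi_0}. \tag{4}$$

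We first describe the readout. The signal rotates the spin by an angle $\theta$ around $x$, after which the populations $\Pi_m(\theta)$ are measured along $z$. As in Ref. [2], the gain is $G=(2/J)\,\partial_\theta^2d_{\rm H}^2|_{\theta=0}$, with $d_{\rm H}^2=\frac12\sum_m[\sqrt{\Pi_m(\theta)}-\sqrt{\Pi_m(0)}]^2$.

We use the parity argument of Ref. [11]. The Hamiltonian (1) conserves $(-1)^{J+\hat J_z}$, so the state $\hat\rho$ is supported on even sublevels, even after averaging over $\chi$ and the delays. The rotation transfers a total population $\langle\sin^2\theta\hat J_x\rangle$ to the odd sublevels. On even sublevels, $\sqrt{\Pi_m(\theta)}=\|\hat\rho^{1/2}\cos(\theta\hat J_x)|m\rangle\|$ changes only by $O(\theta^2)$. Hence $d_{\rm H}^2=\theta^2\langle\hat J_x^2\rangle/2+O(\theta^4)$, and

$$G=4\langle\hat J_x^2\rangle/N . \tag{5}$$

In particular, the gain of such a mixture is the average of the gains.

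The sensitivity is not restricted to $\theta=0$. The mean parity is $\langle\cos2\theta\hat J_x\rangle$. At $\theta=\pi/(2N)$ its slope has modulus $\langle2\hat J_x\sin(\pi\hat J_x/N)\rangle\ge G$, and the parity variance is at most 1. The gain at this point is therefore at least $G^2/N$.

The bound (4) is elementary. It agrees with the known maximal squeezing rate [4,12] and with the known order $\ln N/N$ of GHZ speed limits [13]. Let $\mathbf m=\langle\hat{\mathbf J}\rangle$, and let $D=J(J+1)-|\mathbf m|^2$ be the sum of the three spin variances. Magnetic fields do not change $D$. With $\mathbf a=(0,m_z,-m_y)$, the twisting gives

$$|\dot D|=4\chi\,|\mathrm{Cov}(\hat J_x,\mathbf a\cdot\hat{\mathbf J})|\le N\chi D ,$$

because $\mathbf a\perp\hat{\mathbf x}$ and $|\mathbf a|\le J$. Since $D(0)=J$, the quantum Cramér–Rao bound [14] yields

$$G\le 4D/N\le2e^{N\chi t}. \tag{6}$$

Convexity of the quantum Fisher information extends this to random controls, which proves (4).

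The new content of Theorem 1 is that one protocol reaches this limit over the whole interval of couplings. To explain how, we consider the classical spin $\mathbf n=(x,y,z)$ on the unit sphere. Let $r$ be its Euclidean distance from the south pole, so that $r^2=2(1+z)$. Its energy and equations of motion are

$$E(\mathbf n,\omega)=\tfrac12(\kappa x^2-\omega r^2),\qquad \dot x=\omega y,\quad \dot y=-(\omega+\kappa z)x,\quad\dot z=\kappa xy . \tag{7}$$

For $0<\omega<\kappa$, the pole is a saddle point, and the region $E>0$ consists of two lobes bounded by a separatrix.

At $\omega=\frac12$ and $\kappa=1$, fluctuations grow as $e^{s/2}$ and become macroscopic at $s\simeq\ln N$. For larger $\kappa$ they do so earlier. In a constant field they would then follow the separatrix back to the pole, and the amplification would be lost. The decrease (2) prevents this, because

$$\dot E=-\dot\omega\,r^2/2\ge0 . \tag{8}$$

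A trajectory that leaves the pole gains energy and is captured in a lobe, a mechanism familiar from classical mechanics [15]. The decrease is concentrated near the end of stage 1, so it delays the slowest trajectories by only a bounded time.

The captured orbits spend most of their period near the pole, but remain at an $N$-independent distance from it. The delays therefore place the spin, with high probability, in a small cap around the pole and with a bounded probability density. A classically adiabatic ramp of $N$-independent duration then carries it to $\pm\hat{\mathbf x}$.

Three lemmas, proved in the Supplemental Material, make this argument rigorous. They are uniform in $\kappa\in[1,K]$ and involve the normalized Husimi function $Q(\mathbf n)=\frac{N+1}{4\pi}\langle\mathbf n|\hat\rho|\mathbf n\rangle$.

**Lemma 1 (transport).** *Let any state evolve for a duration $\sigma$ with $0\le\omega\le2K$, and let $F$ be the corresponding classical flow. There are random points $X,X'$, distributed according to the initial and final Husimi functions, such that $\mathbb E|X'-F(X)|\le C_\sigma/\sqrt N$. The constant depends only on $\sigma$ and $K$.*

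**Lemma 2 (capture).** *For $\delta>0$ and sufficiently small $\eta$, there are constants $E_{\min}>0$ and $L_0$ such that, for large $N$, the Husimi function at $s=L$ has weight at least $1-3\delta$ in the shell*
$$E_{\min}\le E(\mathbf n,\tfrac12-\eta)\le3\eta . \tag{9}$$

**Lemma 3 (focusing).** *For $0<\delta<\frac14$, sufficiently small $\eta$ and any $E_{\min}>0$, there are $W$ and $\nu$ such that the classical flow of stages 2 and 3 sends each point of the shell (9) to $|x|\ge1-2\delta$, with probability at least $1-2\delta$ over the delays.*

To prove Theorem 1, take $\delta=\varepsilon/9$. Stages 2 and 3 have bounded duration, so Lemma 1 applies to them for each pair of delays. With Lemmas 2 and 3, the final Husimi function satisfies

$$\int x^2Q\ge(1-4\delta)(1-5\delta)-O(N^{-1/2}).$$

For an eigenstate $|m\rangle_x$, the variable $(1+x)/2$ has a beta distribution with parameters $J+m+1$ and $J-m+1$. Integration around the $x$ axis removes the coherences between these states, so

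$$\int x^2Q=\frac{4\langle\hat J_x^2\rangle+N+2}{(N+2)(N+3)} .$$

Equation (5) then gives $G\ge(1-\varepsilon)N$ for large $N$. The gain stays constant afterwards, because $\hat J_x$ is conserved at zero field. ∎

Random delays are a convenience. The classical flow is uniformly continuous in $w_1,w_2$, so one may instead cycle through a finite grid of delays that does not depend on $N$. When $\chi$ fluctuates with a given distribution, a single pair of delays suffices, and the optimal gain can be identified.

**Theorem 2.** *Let $\chi$ vary from shot to shot with any $N$-independent distribution on $(0,\infty)$, and let $\chi_*>0$ satisfy $\Pr(\chi=\chi_*)=0$. Let $G_{\rm opt}$ be the supremum of the gain at time $t=\ln N/(N\chi_*)$ over control fields and measurements. Then*

$$\lim_{N\to\infty}G_{\rm opt}/N=\Pr(\chi>\chi_*). \tag{10}$$

*The limit is approached with deterministic waveforms $\Omega(t)$ and sublevel-resolved detection.*

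For the upper bound, Eq. (6) and convexity give $G_{\rm opt}/N\le\mathbb E\min(1,2N^{\chi/\chi_*-1})$, which converges to the right-hand side of (10). For the lower bound, choose $\chi_0>\chi_*$ and $K$ such that $[\chi_0,K\chi_0]$ has probability at least $\Pr(\chi>\chi_*)-\varepsilon$. For large $N$, the protocol of Theorem 1 ends before $t$ and gives $G/N\ge\Pr(\chi>\chi_*)-2\varepsilon$. By Eq. (5), some fixed pair of delays does at least as well as the average. ∎

To conclude, a modulated bias field brings an uncalibrated one-axis twisting interaction arbitrarily close to the Heisenberg limit, in a time that is optimal up to $O(1/N\chi_0)$. The result is asymptotic and assumes coherent evolution. The constants have not been optimized, and we claim no improvement at $J=8$. We also bound the gain rather than the fidelity with a N00N state, which is the stronger target of Refs. [7,8]. Whether a single deterministic waveform can satisfy Eq. (3) for every $\chi$ in the interval remains open.

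---

# Supplemental Material

Below, $c$ and $C$ denote positive constants that depend only on $K$ and may change from line to line.

## Transport of the Husimi function

We prove Lemma 1. Transport distances have been used for the classical limit in Ref. [16]; the estimate needed here follows from an exact equation.

Take spherical angles $(\vartheta,\varphi)$ around the twisting axis. In the eigenbasis of $\hat J_x$,

$$Q\propto\sum_{m,m'}\rho_{mm'}c_mc_{m'}e^{i(m-m')\varphi},\qquad c_m=\binom{N}{J+m}^{1/2}\cos^{J+m}\tfrac\vartheta2\,\sin^{J-m}\tfrac\vartheta2 .$$

The twisting gives $\dot\rho_{mm'}=-i(\kappa/N)(m-m')(m+m')\rho_{mm'}$. Since $\sin\vartheta\,\partial_\vartheta c_m=(J\cos\vartheta-m)c_m$, its contribution to the evolution is

$$\partial_sQ=-\kappa\cos\vartheta\,\partial_\varphi Q+\frac\kappa N\sin\vartheta\,\partial_\vartheta\partial_\varphi Q .$$

The first term is classical transport. The bias field rotates $Q$ rigidly and adds no correction.

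For a smooth function $f$, let $f_s$ be its composition with the classical flow from $s$ to $\sigma$. Integration by parts gives

$$\frac{d}{ds}\int f_sQ=\frac\kappa N\int Q\,(\sin\vartheta\,\partial_\vartheta+2\cos\vartheta)\,\partial_\varphi f_s .$$

Both $\sin\vartheta\,\partial_\vartheta$ and $\partial_\varphi$ are smooth vector fields on the sphere. The first two derivatives of the flow are bounded in terms of $\sigma$ and $K$. Hence

$$\Big|\int fQ_\sigma-\int(f\circ F)\,Q_0\Big|\le\frac{C_\sigma}{N}\big(\|\nabla f\|_\infty+\|\nabla^2f\|_\infty\big).$$

Smoothing a 1-Lipschitz function on the scale $N^{-1/2}$ changes it by $O(N^{-1/2})$ and makes its second derivatives $O(\sqrt N)$. The left-hand side is therefore at most $C_\sigma/\sqrt N$ for all 1-Lipschitz $f$, after increasing $C_\sigma$. Kantorovich–Rubinstein duality provides the coupling. ∎

## Escape from the pole and capture

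We prove Lemma 2. A direct use of Lemma 1 over the whole of stage 1 would fail, since its constant grows with the duration. We apply it to each unit time interval instead.

Joining the couplings gives a Markov chain $X_0,\dots,X_L$, where $X_j$ has the exact Husimi distribution at time $j$. If $F_j$ is the flow from $j$ to $j+1$, the errors $\xi_j=|X_{j+1}-F_j(X_j)|$ satisfy $\mathbb E\xi_j\le C/\sqrt N$. A subscript $j$ denotes a quantity evaluated at $X_j$.

**Dynamics near the pole.** Define

$$\lambda=\tfrac12\sqrt{2\kappa-1}\ge\tfrac12,\qquad u=x+\frac y{2\lambda},\qquad v=x-\frac y{2\lambda},\qquad\mu=\max(|u|,|v|).$$

Then $|x|\le\mu\le2$, and $cr\le\mu\le Cr$ on the southern hemisphere. At $\omega=\frac12$, the linearization of (7) is $\dot u=\lambda u$, $\dot v=-\lambda v$. The remaining terms are $O[(\frac12-\omega+r^2)r]$. Since the pole is a fixed point, $r$ changes by at most a constant factor per unit time.

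For $r_j$ below a small constant $\rho_0$, it follows that

$$|u_{j+1}-e^\lambda u_j|,\ |v_{j+1}-e^{-\lambda}v_j|\le\gamma_j\mu_j,\qquad \gamma_j=C_1\Big[\frac{\eta}{(L-j)^2}+r_j^2\Big]+\frac{2\xi_j}{\mu_j},$$

where $C_1$ depends only on $K$. Take $C_1\rho_0^2\le1/60$ and $C_1\eta\le1/60$. Whenever $r_j<\rho_0$ and $\xi_j\le\mu_j/120$, we have $\gamma_j\le1/20$ and two consequences:

- **(a)** $|v_{j+1}|\le\frac23\mu_j$.
- **(b)** If $|u_j|\ge|v_j|$, then $|u_{j+1}|\ge\frac32|u_j|\ge|v_{j+1}|$, and also $|u_{j+1}|\ge e^{1/2-2\gamma_j}|u_j|$.

**Initial quantum fluctuations.** By Markov's inequality, we can fix $R\ge1$ such that, for any $j_0$,

$$\sum_{j\ge j_0}(2/3)^{j-j_0}\xi_j\le\frac{R}{120\sqrt N} \tag{S1}$$

with probability at least $1-\delta$.

We next choose $j_0$. Use the Holstein–Primakoff representation $\hat n=J+\hat J_z=\hat a^\dagger\hat a$ and $\hat J_-=\sqrt{(N-\hat n)_+}\,\hat a$. On a fixed interval $[0,j_0]$, we have $\omega\to\frac12$ as $N\to\infty$. Up to a constant, the dimensionless Hamiltonian differs from

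$$\frac\kappa4(\hat a+\hat a^\dagger)^2-\frac12\hat n$$

by an operator whose action on $\psi$ has norm at most $(C/N+|\omega-\frac12|)\,\|(\hat n+1)^2\psi\|$. The quadratic Hamiltonian generates a squeezed vacuum with bounded moments. By Duhamel's formula, the spin state at time $j_0$ converges to it in norm.

Spin coherent states near the pole converge to oscillator coherent states. The rescaled Husimi density thus converges pointwise, and therefore in $L^1$. In the limit, $\sqrt Nu$ and $\sqrt Nv$ are centered Gaussian variables with variances

$$\Big(1+\frac1{4\lambda^2}\Big)\big(1+e^{\pm2\lambda j_0}\big).$$

The convergence is uniform in $\kappa$, since the argument applies along any convergent sequence of couplings. The first variance diverges with $j_0$, while the second is at most 4. We can therefore fix $j_0$ such that, for large $N$,

$$|u_{j_0}|\ge\max\big(|v_{j_0}|,\,R/\sqrt N\big) \tag{S2}$$

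with probability at least $1-\delta$.

Finally, $\mathbb E r_0^2=4/(N+2)$ and $L=O(\ln N)$. With probability tending to one,

$$r_0^2+\sum_{j<L}\xi_j\le N^{-1/3}. \tag{S3}$$

For large $N$, conditions (S1)–(S3) hold together with probability at least $1-3\delta$. We assume them from now on.

**Escape.** Suppose that $r_j<\rho_0$ for all $j_0\le j<L$. By induction, (S1), (S2) and (b) give $\mu_j=|u_j|\ge(3/2)^{j-j_0}R/\sqrt N$ and $\xi_j\le\mu_j/120$.

The geometric growth of $\mu_j$ implies $\sum r_j^2\le C\rho_0^2$, and (S1) implies $\sum\xi_j/\mu_j\le1/120$. The series $\sum(L-j)^{-2}$ is also bounded. Thus $\sum\gamma_j\le C$, and (b) yields

$$2\ge|u_L|\ge c\,e^{(L-j_0)/2}/\sqrt N .$$

This is impossible once $L_0>j_0+C$. With this choice, there is a last index $j_*<L$ such that $r_{j_*}\ge\rho_0$. Set $\ell=L-j_*$.

**Capture.** Let $E_j=E(X_j,\omega(j))$. By Eq. (8), the energy never decreases along the classical flow. During step $j_*$, we have $r\ge c$ and $|\dot\omega|\ge2\eta/(\ell+1)^3$, so the energy rises by at least $c\eta/\ell^3$.

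By (S3), the initial energy and all the errors together contribute $O(N^{-1/3})$. This is negligible compared with $\eta/L^3$. Hence, for $j_*<j\le L$,

$$E_j\ge c\eta/\ell^3,\qquad\mu_j^2\ge x_j^2\ge2E_j/\kappa\ge c\eta/\ell^3 . \tag{S4}$$

In particular, (a) and (b) apply for $j_*<j<L$ when $N$ is large.

It remains to bound $\ell$. If $\ell\ge2$, let $i=j_*+\lceil\ell/2\rceil$. There are two cases.

- If $|u_i|\ge|v_i|$, then (b) gives $\mu_i\le2(2/3)^{L-i}$.
- Otherwise, (b) forces $|v_j|>|u_j|$ for all $j_*<j\le i$. Then (a) gives $\mu_i\le2(2/3)^{i-j_*-1}$.

In both cases, (S4) implies $c\eta/\ell^3\le C(2/3)^\ell$. Thus $\ell\le\ell_*$, where $\ell_*$ depends only on $\eta$ and $K$, and

$$E_L\ge E_{\min}:=c\eta/\ell_*^3 .$$

For the upper bound, $r^2\le4$ and the total decrease of $\omega$ is below $\eta$. Equations (8) and (S3) give $E_L\le2\eta+O(N^{-1/3})\le3\eta$. ∎

## Effect of the two delays

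We now prove Lemma 3, which is purely classical. Fix $\delta$ and put $\omega_*=\kappa(1-\delta)$. Let $a>0$ be the area of the lobes $\{E(\cdot,\omega_*)>0\}$, which is independent of $\kappa$. Since $x^2\le r^2(1-r^2/4)$, these lobes lie within $r^2<4\delta$, so $a\le4\pi\delta$.

Choose a small $\rho$ such that $K\rho^2<\frac12$ and $4\pi\rho^2<a$. Define the cap

$$\mathcal C=\{E(\cdot,2K)\ge-K\rho^2\}.$$

It contains $\{r\le\rho\}$ and is contained in $\{r^2\le2\rho^2\}$. Its area is therefore below $a/2$.

**First delay.** At the constant field $\omega=\frac12-\eta$, eliminating $y$ and $z$ from (7) gives

$$\dot x^2=-\frac{\kappa^2}4x^4+[\omega(\kappa-\omega)+\kappa E]x^2-E(2\omega+E)=\frac{\kappa^2}4(x_+^2-x^2)(x^2-x_-^2).$$

On the shell (9), for small $\eta$, we have $c\le x_+\le1$ and $cE\le x_-^2\le CE$. The coordinate $|x|$ oscillates between $x_-$ and $x_+$ with period

$$P=2\int_{x_-}^{x_+}\frac{dx}{|\dot x|}\ge c\ln(1/\eta).$$

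Consider the window $2x_-\le|x|\le\rho\sqrt{\omega/K}$. Within it, $r^2=(\kappa x^2-2E)/\omega\le\rho^2$, so the point belongs to $\mathcal C$. The same integral shows that the time spent outside the window is at most $C\ln(1/\rho)$ per period.

Take $W$ larger than all periods on the shell. After a uniform delay in $[0,W]$, the time coordinate along the orbit has density at most $2/P$. The probability of missing the window is then at most

$$C\,\frac{\ln(1/\rho)}{\ln(1/\eta)},$$

which is below $\delta$ for small $\eta$.

Inside the window, $|d(x^2)/ds|\ge cx^2\ge cE_{\min}$. Along the orbit, $E'=E(\cdot,2K)$ is an affine function of $x^2$, with slope $\kappa(\frac12-K/\omega)$ of modulus at least 1. Each value is visited twice per period. The part of the distribution lying in the window therefore gives $E'$ a density of at most $C/E_{\min}$.

**Second delay.** At $\omega=2K$, the pole is a non-degenerate maximum of the energy. The cap $\mathcal C$ is invariant, and its orbits have periods between $c$ and $C$. Take $W$ larger than these periods as well.

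The second delay conserves $E'$ and gives the time coordinate along each orbit a conditional density of at most $C$. The area element is the product of $dE'$ and the time element. Consequently, apart from a weight of at most $\delta$, the distribution after stage 2 is supported in $\mathcal C$ and has area density at most $C/E_{\min}$.

## Final ramp

Let $\mathcal A(\mathbf n,\omega)$ be the area of the set $\{\mathbf n':E(\mathbf n',\omega)\ge E(\mathbf n,\omega)\}$. We use the classical adiabatic theorem [17]: for a smooth Hamiltonian with one degree of freedom, varied at a rate $\nu$, the action changes by $O(\nu)$ over times $O(1/\nu)$, provided the trajectory stays in a compact family of regular closed orbits. The estimate is uniform over the family, which may include $\kappa$ as a fixed parameter.

The critical values of $E$ are $0$ at the south pole, $-2\omega$ at the north pole and, for $\omega<\kappa$, the maximum $(\kappa-\omega)^2/(2\kappa)$. On a regular level, $\mathcal A$ is the area enclosed by one orbit if $E<0$, and by two symmetric orbits if $E>0$. In each case it is proportional to the action.

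We first discard the trajectories that satisfy $|E|\le\Delta$ when the field passes through $\omega_*$. The area of this set tends to zero with $\Delta$, uniformly in $\kappa$. The flow preserves area, and the density is bounded by $C/E_{\min}$. We can thus fix $\Delta>0$, independently of $\nu$, so that these trajectories have probability at most $\delta$.

Consider any other trajectory starting in $\mathcal C$. It initially has $\mathcal A<a/2$.

Suppose that $E<-\Delta$ at $\omega_*$. By Eq. (8), the energy lay in $[-K\rho^2,-\Delta]$ at all earlier times of the ramp. This interval contains no critical value, because $\omega\ge\omega_*\ge\frac12$. The adiabatic theorem then gives $\mathcal A\le a/2+O(\nu)$ at $\omega_*$. But $E<0$ implies $\mathcal A\ge a$, a contradiction for small $\nu$.

Hence $E>\Delta$ and $\mathcal A\le a$ at $\omega_*$. By Eq. (8), $E>\Delta$ for the rest of the ramp. The conditions

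$$E\ge\Delta,\qquad a\le\mathcal A\le2a,\qquad0\le\omega\le\omega_*$$

define a compact family of regular closed orbits. Within it, $\mathcal A$ changes by only $O(\nu)$, so it cannot rise from $a$ to $2a$ when $\nu$ is small.

At the end of the ramp, $\omega=0$ and $\mathcal A=4\pi(1-|x|)$. Therefore $1-|x|\le2a/(4\pi)\le2\delta$. The total discarded probability is at most $2\delta$, which proves Lemma 3. ∎

The constants are chosen in the order $\delta,\rho,\eta,E_{\min},W,\Delta,\nu$, while $R,j_0,L_0$ depend only on $\delta$ and $K$. None depends on $N$ or on the value of $\chi$.

## References

1. M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).
2. A. Evrard, V. Makhalov, T. Chalopin, L. A. Sidorenkov, J. Dalibard, R. Lopes, and S. Nascimbene, Phys. Rev. Lett. **122**, 173601 (2019); arXiv:1901.06282.
3. A. Micheli, D. Jaksch, J. I. Cirac, and P. Zoller, Phys. Rev. A **67**, 013607 (2003).
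4. G. Sorelli, M. Gessner, A. Smerzi, and L. Pezzè, Phys. Rev. A **99**, 022329 (2019).
5. M. H. Muñoz-Arias, I. H. Deutsch, and P. M. Poggi, PRX Quantum **4**, 020314 (2023).
6. X. Zhang, Z. Hu, and Y.-C. Liu, Phys. Rev. Lett. **132**, 113402 (2024); arXiv:2311.04560.
7. C. Yin, *Fast and accurate Greenberger–Horne–Zeilinger encoding using all-to-all interactions*, arXiv:2406.10336.
8. L. Shou, T. C. Mooney, T. Upadhyaya, and A. V. Gorshkov, *Fast GHZ encoding with $1-o(1)$ fidelity*, arXiv:2608.26241.
9. J. I. Cirac, M. Lewenstein, K. Mølmer, and P. Zoller, Phys. Rev. A **57**, 1208 (1998); C. Lee, Phys. Rev. Lett. **97**, 150402 (2006). For accelerated sweeps, see T. Hatomura, arXiv:1709.02676, and J. Huang, H. Huo, M. Zhuang, and C. Lee, arXiv:2202.04907.
10. A. P. Itin and P. Törmä, *Dynamics of quantum phase transitions in Dicke and Lipkin–Meshkov–Glick models*, arXiv:0901.4778.
11. S. P. Nolan, S. S. Szigeti, and S. A. Haine, Phys. Rev. Lett. **119**, 193601 (2017).
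12. T. Opatrný, Phys. Rev. A **91**, 053826 (2015).
13. C.-F. Chen, A. Lucas, and C. Yin, Rep. Prog. Phys. **86**, 116001 (2023).
14. S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. **72**, 3439 (1994).
15. J. R. Cary, D. F. Escande, and J. L. Tennyson, Phys. Rev. A **34**, 4256 (1986); A. I. Neishtadt, Nonlinearity **30**, 2871 (2017).
16. F. Golse and T. Paul, Arch. Ration. Mech. Anal. **223**, 57 (2017).
17. V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, 1989), Sec. 52.
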